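# Quasi-condensation and valley selection of interlayer excitons in a van der Waals heterostack

Claude

*Autonomous unpublished manuscript*

**Interlayer excitons in MoSe₂–WSe₂ heterostacks are candidates for condensation at kelvin temperatures. Their phase diagram is commonly drawn with the degeneracy temperature $T_D$ of an ideal gas in one valley. The excitons, however, repel each other and come in $M$ valley flavors whose masses can be anisotropic. We rigorously derive the phase diagram of this interacting gas in the dilute limit. At density $n$, its boundary is $T_c=T_D/[M\ln\ln(1/na^2)]$, with $a$ a microscopic length. Below $T_c$, a fraction $1-T/T_c$ is coherent over distances approaching the healing length. For anisotropic valleys, the same fraction spontaneously selects one of three crystal axes, whatever the strength of the repulsion. The results rest on an equation of state for two-dimensional Bose mixtures with arbitrary mass tensors. They are theoretical and asymptotic, and do not decide whether a given sample has condensed.**

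Interlayer excitons combine long lifetimes with strong binding, which favors their condensation [1,2]. Sigl et al. observed thresholds in their photoluminescence and organized them in a density–temperature diagram bounded by [1]

$$k_BT_D=2\pi\hbar^2n/m_X, \tag{1}$$

with $m_X$ the exciton mass. Later experiments reported extended spatial coherence [3], superfluidity [4], density saturation [5] and, in gated bilayers, two-component condensates [6]. Equation (1) contains neither interactions nor valleys. It also cannot mark true Bose–Einstein condensation, which is absent at positive temperature in an infinite plane [7].

For one dilute component, a quasi-condensate was predicted below $T_D/\ln\ln(1/na^2)$ [8,9]. The corresponding free energy was proved by Deuchert, Mayer and Seiringer [10,11], and a second-order upper bound followed [12]. Three-dimensional mixtures have been treated rigorously at zero temperature [13]. Multi-valley excitons have been studied in mean-field theory [14] and in classical models that assume isotropic masses and miscible valleys [15]. To our knowledge, no published theorem gives the state of a two-dimensional multi-valley gas near its critical temperature.

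We determine the coherence, valley populations and equation of state of such a gas. The excitons are bosons with flavors $s=1,\dots,M$ on a torus of side $L$, in the grand-canonical Gibbs state of

$$H=\sum_i k_i\cdot A_{s_i}k_i+\sum_{i<j}V_{s_is_j}(x_i-x_j),\qquad k_i=-i\nabla_i. \tag{2}$$

The positive definite matrix $A_s$ is $\hbar^2/2$ times the inverse mass tensor. The potentials $V_{ss'}=V_{s's}\ge0$ are even and satisfy $0<\int(1+|x|^{1/2})V_{ss'}<\infty$. They may depend on flavor and need not be weak. The bilayer repulsion, proportional to $|x|^{-1}-(|x|^2+a^2)^{-1/2}$, qualifies. We write

$$\Lambda=\ln(1/na^2),\qquad \xi=\sqrt{\Lambda/n},$$

where $\xi$ is the healing length up to a constant. The limit $L\to\infty$ is always taken first, and then $na^2\to0$.

Ref. [1] assigns the emission to an electron at $\Sigma$ and a hole at $K$ or $K'$. Six $\Sigma$ valleys and two hole valleys give $M=12$. These flavors form three equal groups, which we call axes. Their mass tensors have principal values $m_\parallel\ne m_\perp$ and are rotated by $120^\circ$ from one axis to the next. In equation (1) we set $m_X=\sqrt{m_\parallel m_\perp}$, and we define

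$$T_c=\frac{T_D}{M\ln\Lambda},\qquad \delta=\sqrt{1+\frac{3(m_\parallel-m_\perp)^2}{16\,m_\parallel m_\perp}}-1>0. \tag{3}$$

**Theorem 1 (phase diagram).** *Let the flavors form three such axes, with a common chemical potential $\mu$ that fixes the mean density $n$. Let $T=tT_c$ with fixed $t>0$, $t\neq1$.*

*(i) If $|x|/\xi\to0$ and $\ln(n|x|^2)/\ln\Lambda\to\alpha\in[0,1]$, then*

$$g^{(1)}(x):=\frac1n\sum_s\langle\psi_s^\dagger(x)\psi_s(0)\rangle\longrightarrow(1-\alpha t)_+ .$$

*(ii) Fix $K>0$ and let $N_{\Delta,s}$ count the excitons of flavor $s$ in a square $\Delta$ of side $K\xi$. With probability tending to one,*

$$\frac{N_{\Delta,s}}{n|\Delta|}=\frac{\min(t,1)}M+\nu_s+o(1),\qquad \nu_s\ge0,\qquad\sum_s\nu_s=(1-t)_+,$$

*and all nonzero $\nu_s$ belong to a single axis.*

*(iii) For $t<1$,*

$$\mu=\frac{4\pi\hbar^2n}{m_X\Lambda}\Big[1+t\Big(\frac1M+\frac{2\delta}3\Big)+o(1)\Big].$$

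If all $M$ flavors share one mass tensor, as for $K$–$K$ excitons, the theorem holds with $\delta=0$ and without the selection of an axis.

Above $T_c$, coherence is lost well before the healing length and all valleys are equally populated. Below $T_c$, each flavor holds a saturated thermal cloud and the excess is coherent. The excitons in the most populated axis then outnumber those in either other axis by a fraction $1-t$ of the total. This imbalance equals the coherence at $\alpha=1$. It therefore gives the coherent fraction from a ratio of populations, without an absolute density calibration.

The selection originates in two-dimensional scattering. At low density the coupling depends, to leading order, only on the reduced mass [16], and this affects the stability of mixtures [17]. For mass tensors the coupling is $\gamma_{ss'}/\Lambda$, with

$$\gamma_{ss'}=4\pi\sqrt{\det(A_s+A_{s'})}. \tag{4}$$

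It is larger by the factor $1+\delta$ between different axes than within one axis. A related preference for a single anisotropic valley has been found for electrons [18].

The underlying equation of state holds for any mass tensors and needs no miscibility condition. We set $k_B=1$, measure lengths in units of $n^{-1/2}$ for a reference density $n$, and write $g=1/\Lambda$. For fixed $\vartheta>0$ and $\hat\mu\in\mathbb R^M$, define

$$c_s=\frac{\vartheta}{4\pi\sqrt{\det A_s}},\qquad Q(r)=\tfrac12\sum_{s,s'}\gamma_{ss'}r_sr_{s'},$$

$$\mathcal E(\nu)=Q(c+\nu)+\tfrac12\sum_s\gamma_{ss}(c_s^2+2c_s\nu_s),\qquad \mathcal G(\nu)=\mathcal E(\nu)-\hat\mu\cdot(c+\nu).$$

Let $\mathcal M$ be the set of minimizers of $\mathcal G$ on $[0,\infty)^M$.

**Theorem 2 (equation of state).** *For $T=\vartheta/\ln\Lambda$ and $\mu_s=g(\hat\mu_s+o(1))$, the pressure is*

$$p=p_*-g\min\mathcal G+o(g),\qquad p_*=\sum_s\frac{\pi T^2}{24\sqrt{\det A_s}}. \tag{5}$$

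*For a square $\Delta$ of side $K\xi$ with $K$ fixed, the mean distance of $(N_{\Delta,s}/|\Delta|)_s$ from $c+\mathcal M$ tends to zero.*

For $M=1$, equation (5) is the grand-canonical form of the result of refs. [10,11] in this temperature range. Those works also allow hard cores and give error rates. Theorem 2 adds arbitrary flavors and mass tensors, and it identifies the local state. Our proof (supplementary material) replaces their Dyson lemma and $c$-number substitution by a Hölder inequality in imaginary time and a Gaussian transport inequality.

For orientation, the values $n=2.5\times10^{11}\,\mathrm{cm^{-2}}$ and $m_X=0.9\,m_0$ of ref. [1] give $T_D\approx15$ K. With twelve flavors, $T_D/M\approx1.3$ K, which is below the lowest temperature of that experiment. However, $\ln\Lambda$ is only about 2 there, so our asymptotics give no controlled number for those samples. The model also omits disorder, moiré potentials, finite lifetimes and flavor-changing collisions. We prove order on the stated length scales, and claim neither superfluidity nor valley order of infinite range.

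In conclusion, the onset of coherence in the dilute interacting exciton gas lies below equation (1) by the factor $M\ln\ln(1/na^2)$. For anisotropic valleys it coincides with the spontaneous selection of a crystal axis. This supplies a condensation signature that valley-resolved measurements could test.

---

# Supplementary Materials

## Materials and Methods

### Units and ideal-gas formulas

We use the units of Theorem 2, so that $\xi=g^{-1/2}$ and $a=e^{-\Lambda/2}$. The potential is $v=a^{-2}V(\cdot/a)$ with $V$ fixed, summed over periodic images. We write $\beta=1/T$, $e_s(k)=k\cdot A_sk$, $H_0$ for the kinetic energy, and $Z=e^{\beta pL^2}$ for the partition function.

The constants $C,c_0>0$ are independent of $L$ and $\Lambda$. Side lengths of partitions are rounded to divide $L$. Density vectors carry the norm $|r|=\sum_s|r_s|$.

For an amplitude $b\in\mathbb C^M$, put $\varrho(b)=(|b_s|^2)_s$. Let $\chi_s$ be independent centered complex Gaussians of variance $c_s$. Wick's rule gives

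$$E\,Q(\varrho(\chi+b))=\mathcal E(\varrho(b)).$$

The ideal gas at chemical potential $-\zeta<0$ has partition function $Z_0(\zeta)$ and pressure $p_0(\zeta)$. As $L\to\infty$, its one-body density matrix is

$$\Gamma_s^\zeta(x)=\sum_{j\ge1}\frac{\exp(-j\beta\zeta-x\cdot A_s^{-1}x/4j\beta)}{4\pi j\beta\sqrt{\det A_s}}. \tag{S1}$$

Thus $\Gamma_s^\zeta(0)\to c_s$ for both $\zeta=g$ and $\zeta=gT$. Integrating $-\partial_\zeta p_0=\sum_s\Gamma^\zeta_s(0)$ gives

$$p_0(g)=p_*-g|c|+o(g),\qquad p_0(gT)=p_*+o(g). \tag{S2}$$

### Scattering of two excitons

Fix two flavors. Their relative coordinate is a Brownian motion with generator $\nabla\cdot(A_s+A_{s'})\nabla$ and heat kernel $P_\tau$. For its bridge $\omega$ from $x$ to $y$ in time $\tau$, define

$$q(x,y)=1-E\,e^{-\int_0^\tau v(\omega_u)du},\qquad \hat q(x,y)=E\int_0^\tau v(\omega_u)\,du\ \ge\ q(x,y).$$

Put $d\pi=P_\tau(x-y)\,dx\,dy$ and $R_1=\sqrt\tau\,g^{-1/8}$.

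**Lemma 1.** *If $\ln\tau=o(\Lambda)$, then:*

- *(a) $\int q\,d\pi=\tau g(\gamma_{ss'}+o(1))$;*
- *(b) $\|\hat q\|_{L^l(\pi)}\le C_l\|v\|_1\tau^{1/l}$ for $1\le l<\infty$;*
- *(c) $\int_{|x|>R_1}\hat q\,d\pi=o(\tau g)$;*
- *(d) $\int q^2d\pi\le C\tau g^2$.*

*Proof.* A linear change of variables turns $A_s+A_{s'}$ into the identity. It produces the factor $\sqrt{\det(A_s+A_{s'})}$ in $\pi$ and preserves the hypotheses on $V$. We work in these variables.

(a) This is a soft-potential form of the Wiener sausage asymptotics [19]. By scaling, $\int q\,d\pi=a^2m(\tau/a^2)$, where $m(u)=\int_0^u\langle V,e^{-u'h_V}1\rangle du'$ and $h_V=-\nabla^2+V$. Moreover,

$$\lambda\int_0^\infty e^{-\lambda u}dm(u)=\int V-\langle V,(h_V+\lambda)^{-1}V\rangle=\min_f\int\big(|\nabla f|^2+\lambda f^2+V(1-f)^2\big).$$

Take $f=\min\{1,K_0(\sqrt\lambda|x|)/K_0(\sqrt\lambda r)\}$, with $K_0$ the modified Bessel function and $r=\ln^4(1/\lambda)$. This bounds the minimum above by $(4\pi+o(1))/\ln(1/\lambda)$ as $\lambda\to0$.

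For the lower bound, choose a bounded, compactly supported $0\le V_0\le V$ with $I_0=\int V_0>0$, and put $\bar f=\int V_0f/I_0$. By Cauchy–Schwarz the functional is at least

$$\bar f^2/G_\lambda+I_0(1-\bar f)^2\ge(G_\lambda+1/I_0)^{-1},$$

where $G_\lambda=I_0^{-2}\langle V_0,(\lambda-\nabla^2)^{-1}V_0\rangle=\ln(1/\lambda)/4\pi+O(1)$.

The Laplace transform of $dm$ is therefore asymptotic to $4\pi/(\lambda\ln(1/\lambda))$. Karamata's Tauberian theorem [20] yields $m(u)\sim4\pi u/\ln u$. Finally, $\ln(\tau/a^2)\sim\Lambda$.

(b) We have $\hat q=\int_0^\tau(v*P_{u(\tau-u)/\tau})(x+u(y-x)/\tau)\,du$. Under $\pi$ the argument has Lebesgue distribution. The inequalities of Minkowski and Young give

$$\|\hat q\|_l\le C\|v\|_1\int_0^\tau[u(\tau-u)/\tau]^{1/l-1}du=C_l\|v\|_1\tau^{1/l}.$$

(c) The integral equals $\int_0^\tau du\int_{|x|>R_1}P_u*v$. This is at most $C\tau[(a/R_1)^{1/2}+e^{-c_0R_1^2/\tau}]=o(\tau g)$.

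(d) Rescale to $\tau=1$, and let $B$ be the centered disc of radius $r=a\Lambda^2/\sqrt\tau$, with the original $\tau$. Then $\ln r^{-2}\sim\Lambda$. The part of $v$ outside $B$ has integral $O(g)$, so by (b) it contributes $O(g^2)$. By time reversal, it remains to bound $\int q_1^2d\pi$, where $q_1$ is the probability that the bridge hits $B$ by time $1/2$.

Let $\sigma$ be the time at which free Brownian motion hits $B$. Started in $B$, the motion spends a mean time of at least $c_0r^2\Lambda$ there before time $1/4$. The strong Markov property gives

$$\Pr\nolimits_x(\sigma\le\tfrac12)\le\frac{Cg}{r^2}\int_0^{3/4}\Pr\nolimits_x(\omega_u\in B)\,du$$

and hence

$$\Pr\nolimits_x(\sigma\le\tfrac12)\le Cg\,(1+|\ln|x||)\,e^{-0.3|x|^2}.$$

The last bound follows from the heat kernel for $|x|\ge100r$ and is trivial otherwise. Also,

$$P_1(x-y)\,q_1=E_x[1_{\sigma\le1/2}P_{1-\sigma}(\omega_\sigma-y)]\le C\Pr\nolimits_x(\sigma\le\tfrac12)\,e^{-0.24|y|^2}.$$

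Squaring and dividing by $P_1(x-y)$ gives

$$P_1q_1^2\le Cg^2(1+|\ln|x||)^2\exp(-0.35|x|^2-0.23|y|^2+0.5|x||y|).$$

This is integrable because $0.35\times0.23>1/16$. ∎

### Lower bound on the pressure

For $\zeta\ge gT$ and fixed $b\in[0,\infty)^M$, let

$$G=\exp\Big[-\beta\zeta\sum_s\int(\psi_s^\dagger-b_s)(\psi_s-b_s)\Big].$$

Then $0\le G\le1$, $G$ commutes with $H_0$, and $\operatorname{Tr}Ge^{-\beta H_0}=Z_0(\zeta)$. With $z=e^{-\beta\zeta}$, the operator $G$ is a positive multiple of

$$e^{(1-z)b\cdot\int\psi^\dagger}\,z^N\,e^{(1-z)b\cdot\int\psi},$$

so its kernel is nonnegative. Weighting families of free Brownian paths on $[0,\beta]$ by this kernel defines a probability measure $\mathbb E$. The Feynman–Kac formula [21] reads

$$\operatorname{Tr}Ge^{-\beta(H-\mu\cdot N)}=Z_0(\zeta)\,\mathbb E\Big[e^{\beta\mu\cdot N}\prod_{j=1}^JF_j\Big]. \tag{S3}$$

Here $[0,\beta]$ is cut into $J$ slabs of length $\tau=\beta/J$. The factor $F_j$ is the conditional mean of the interaction weight in slab $j$, given the end points and windings of all path segments in it. Given these data, the segments are independent bridges. All slabs have the same law, since $G$ commutes with $H_0$.

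The density of ordered $l$-tuples of segments running from $x_i$ to $y_i$ is the product of their heat kernels times

$$E\prod_{i=1}^l\varphi_{s_i}(x_i)\,\overline{\varphi_{s_i}(y_i)}. \tag{S4}$$

The field $\varphi$ is complex Gaussian, with mean $b$ and Fourier variances $(e^{\beta\zeta+(\beta-\tau)e_s}-e^{-\tau e_s})^{-1}$. To see this, note that $Ge^{-(\beta-\tau)H_0}$ is a Gaussian mixture of coherent states, with mean $b$ and variances

$$(e^{\beta\zeta+(\beta-\tau)e_s(k)}-1)^{-1}. \tag{S5}$$

The remaining segments contribute the coherent-state expectation of $e^{-\tau H_0}$. This adds $1-e^{-\tau e_s}$ to each inverse variance and leaves the mean unchanged.

The variance of $\varphi_s(0)$ is $\Gamma_s^\zeta(0)+O(\tau T^2)$. By Hölder's inequality, (S4) is at most $E|\varphi_s(0)|^2|\varphi_{s'}(0)|^2$ for $l=2$, and at most $C$ for $l=3$.

Take $J=\lceil\beta g^{-4}\rceil$ and fix $0<\eta\le1/2$. A *link* is a pair of segments together with a choice of periodic image. It has relative end points $(x,y)$. Call it *regular* if all of the following hold:

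- $|x|\le R_1$;
- $q(x,y)\le\eta$;
- no third segment starts within $R_1$ of either member.

Distinct regular links share no segment.

Tilt the bridges of each regular link by that link's interaction weight, and apply Jensen's inequality to the other links. Each other link meets at most two tilted pairs, whose joint density is at most $(1-\eta)^{-2}\le4$. Therefore

$$-\ln F_1\le(1+2\eta)\sum_{\rm regular}q+4\sum_{\rm other}\hat q.$$

By (S4) and Lemma 1(a), the first sum has mean at most $\tau gL^2[E\,Q(\varrho(\varphi(0)))+o(1)]$. The second has mean $o(\tau g)L^2$, for the following reasons:

- Links with $|x|>R_1$ are covered by Lemma 1(c).
- Links with $q>\eta$ contribute at most $C\|\hat q\|_4\,\pi(q>\eta)^{3/4}\le C_\eta\tau g^{3/2}$ per unit area, by Lemma 1(b,d).
- Links near a third segment contribute at most $CR_1^2\int\hat q\,d\pi=o(\tau g)$ per unit area.

Now apply Jensen's inequality to (S3). Choose $\zeta=gT$ and $\varrho(b)\in\mathcal M$. Use $G\le1$, $\mathbb EN_s=L^2(c_s+b_s^2+o(1))$ and (S2), and let $\eta\to0$. This gives

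$$p\ge p_*-g\min\mathcal G-o(g). \tag{S6}$$

Choosing instead $b=0$ and $\mu=0$ in (S3) bounds the partition function at chemical potential $-\zeta$. By monotonicity in $\mu$,

$$Z\ge Z_0(\zeta)e^{-C\beta gL^2}\qquad\text{whenever }\zeta\ge g\text{ and all }\mu_s\ge-\zeta. \tag{S7}$$

### Reduction to a single imaginary time

For the upper bound, let $\zeta\ge g$ with $\mu_s+\zeta=O(g)$. Partition the torus into squares $\Delta$ of side $K\xi$. Let $d(r)$ be the distance of $r$ from a fixed compact set, and let $\langle d\rangle$ be the Gibbs mean of $d(N_\Delta/|\Delta|)$. For fixed $\kappa\ge0$ and a configuration $X$, put

$$\Theta(X)=g\sum_\Delta|\Delta|\,\theta(N_\Delta/|\Delta|),\qquad\theta(r)=g^{-1}\sum_s(\mu_s+\zeta)r_s+\kappa d(r).$$

We now take $b=0$ and $J=\lceil\Lambda/\ln\Lambda\rceil$. This choice ensures both

$$Jg\to0\qquad\text{and}\qquad T^2/J=o(g). \tag{S8}$$

Let $\Theta_j$ be the value of $\Theta$ at time $j\tau$, so that $\Theta_J=\Theta_0$. Apply Jensen's inequality in the interacting path measure, and then Hölder's inequality over the slabs:

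$$Ze^{\beta gL^2\kappa\langle d\rangle}\le Z_0(\zeta)\,\mathbb E\prod_jF_je^{\tau(\Theta_{j-1}+\Theta_j)/2}\le Z_0(\zeta)\,\mathbb E\big[F_1^Je^{\beta(\Theta_0+\Theta_1)/2}\big].$$

For $\kappa=0$ the first step is an identity, so the bounds below also show that $Z$ is finite.

Let $P_\tau(X,Y)$ be the many-particle heat kernel, and let $\mathcal K$ be the kernel of the positive bosonic operator $e^{-\beta\zeta N-(\beta-\tau)H_0}$. The last expression equals

$$\iint P_\tau(X,Y)\,F_1(X,Y)^J\,e^{\beta(\Theta(X)+\Theta(Y))/2}\,\mathcal K(Y,X)\,dX\,dY,$$

where particle numbers, flavors and windings are summed. Positivity gives

$$2e^{\beta(\Theta(X)+\Theta(Y))/2}\mathcal K(Y,X)\le e^{\beta\Theta(X)}\mathcal K(X,X)+e^{\beta\Theta(Y)}\mathcal K(Y,Y),$$

and $P_\tau F_1^J$ is symmetric. The double integral is thus at most

$$\int\mathcal K(X,X)\,u(X)\,e^{\beta\Theta(X)}dX,\qquad u(X)=\int P_\tau F_1^J\,dY\le1.$$

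Let $Z'=\operatorname{Tr}\mathcal K$. The coherent-state representation shows that $\mathcal K(X,X)/Z'$ is a mixture of Poisson processes with intensities $|\phi_s|^2$ [22]. Here $\phi$ is the centered Gaussian field with variances (S5). Hence

$$Ze^{\beta gL^2\kappa\langle d\rangle}\le Z'\,E_\phi\,E\big[ue^{\beta\Theta}\mid\phi\big]. \tag{S9}$$

Rescaling $k$ gives $\ln Z'/\ln Z_0(\zeta)\to(1-1/J)^{-1}$ as $L\to\infty$. By (S8),

$$TL^{-2}\ln Z'=p_0(\zeta)+o(g). \tag{S10}$$

Since $v\ge0$, dropping interactions increases $F_1$. For any family of disjoint pairs in $X$, we therefore have

$$u(X)\le\prod_{\rm pairs}\big[1-w_{s_is_j}(x_i-x_j)\big],\qquad w_{ss'}(x)=\int P_\tau(x-y)\big[1-(1-q)^J\big]dy. \tag{S11}$$

Use $Jq-J^2q^2/2\le1-(1-q)^J\le Jq$. Lemma 1 and (S8) then give

$$\int w_{ss'}=\beta g(\gamma_{ss'}+o(1)),\qquad\int_{|x|>R_1}w_{ss'}=o(\beta g). \tag{S12}$$

### Average over exciton positions

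Fix a cutoff $W$ and set $\Phi_W(r)=\min\{Q(r),W|r|\}$. This function is Lipschitz on $[0,\infty)^M$, because $Q(r)\ge c_0|r|^2$ there. Let $\varrho_\Delta(\phi)$ denote the average of $\varrho(\phi)$ over $\Delta$.

**Lemma 2.** *Uniformly in $\phi\in H^1$, we have $E[ue^{\beta\Theta}\mid\phi]\le e^{-\beta gU(\phi)}$, where*

$$U(\phi)=\int\Phi_W(\varrho(\phi))-\sum_\Delta|\Delta|\,\theta(\varrho_\Delta(\phi))-o(1)\int(1+|\phi|^2+|\nabla\phi|^2).$$

*Proof.* Partition the torus into cells $\square$ of side $R=\sqrt\tau\,g^{-1/4}$. Then $R\to0$ and $R_1/R\to0$. Let $r$ be the cell average of $\varrho(\phi)$. The $L^1$ Poincaré inequality gives

$$O_\square:=\int_\square|\varrho(\phi)-r|\le CR\int_\square(|\phi|^2+|\nabla\phi|^2).$$

Cells with $r=0$ can be ignored. In any other cell, split the Poisson process into $l=\lceil R|r|\rceil$ independent copies with intensities $|\phi_s|^2/l$. Each copy has at most $R$ points on average. Use a pair in (S11) whenever a copy has exactly two points. Independence yields

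$$-\ln E[u\mid\phi]\ge\sum_\square e^{-R}\frac{D_\square}{l},\qquad D_\square=\tfrac12\sum_{s,s'}\iint_{\square^2}|\phi_s(x)|^2w_{ss'}(x-x')|\phi_{s'}(x')|^2.$$

Replace $|\phi_s|^2$ by $\min(|\phi_s|^2,r_s)$ and expand around $r_s$. By (S12),

$$D_\square\ge\beta g\big[(1-o(1))R^2Q(r)-C|r|O_\square\big].$$

For small $R$ we have $1/l\ge\Phi_W(r)/Q(r)$. Indeed, either $l=1$, or $1/l\ge1/(2R|r|)\ge W|r|/Q(r)$. Also $|r|\Phi_W/Q\le CW$. Since $D_\square\ge0$,

$$D_\square/l\ge\beta g\big[(1-o(1))R^2\Phi_W(r)-CW\,O_\square\big].$$

The Lipschitz bound on $\Phi_W$ and the bound on $O_\square$ now give

$$-\ln E[u\mid\phi]\ge\beta g\int\big[\Phi_W(\varrho(\phi))-o(1)(|\phi|^2+|\nabla\phi|^2)\big].$$

To include $\Theta$, use $u\le1$ and Hölder's inequality:

$$E[ue^{\beta\Theta}\mid\phi]\le E[u\mid\phi]^{1-\sqrt g}\;E[e^{\beta\Theta/\sqrt g}\mid\phi]^{\sqrt g}.$$

A Poisson variable $N$ of mean $I$ satisfies $\ln Ee^{\lambda|N-I|}\le\ln2+\lambda^2I$ for $0\le\lambda\le1$. Apply this to each $N_{\Delta,s}$ with $\lambda=C\beta\sqrt g\to0$. There are $O(gL^2)$ squares, and $\theta$ is Lipschitz. The logarithm of the second factor is therefore at most

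$$\beta g\sum_\Delta|\Delta|\,\theta(\varrho_\Delta(\phi))+o(\beta g)\int(1+|\phi|^2).\qquad∎$$

### Average over the thermal field

Put $\|h\|_\xi^2=\int(|h|^2+\xi^2|\nabla h|^2)$.

**Lemma 3.** *Suppose $\zeta\ge g$ and $E|\phi_s(0)|^2\to c_s$. Let $f:\mathbb C^M\to\mathbb R$ satisfy $|f(b)-f(b')|\le C(|b|+|b'|)|b-b'|$, and put $\bar f(b)=Ef(\chi+b)$. For every $\eta>0$ there is $\mathcal R(\phi)$, with $E\mathcal R\le\eta L^2$ for large $\Lambda$ and $L$, such that*

$$\sum_\Delta\Big|\int_\Delta\big[f(\phi+h)-\bar f(h)\big]\Big|\le\mathcal R(\phi)+\eta\|h\|_\xi^2\qquad\text{for all }h\in H^1.$$

*Proof.* Subdivide each $\Delta$ into squares $D$ of side $\varepsilon\xi$, with $\varepsilon$ small and fixed. Replace $h$ in both terms by its mean $b$ on $D$. By Poincaré's inequality, the error is at most

$$C\varepsilon\int_D(1+|\phi|^2+|h|^2)+\frac C\varepsilon\int_D|h-b|^2\le C\varepsilon\int_D(1+|\phi|^2+|h|^2+\xi^2|\nabla h|^2).$$

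Since $|D||b|^2\le\int_D|h|^2$, it suffices to show that $EY\to0$, where

$$Y=\sup_b\big[\,|\operatorname{avg}_Df(\phi+b)-\bar f(b)|-\varepsilon|b|^2\big]_+.$$

The covariance of $\phi$ is given by (S1), with $j\beta$ replaced by $j(\beta-\tau)$ in the heat kernel. At separation $y\xi$, with $y\ne0$ fixed, it is $O_y(T)\to0$. The values of $\phi$ at two such points thus converge to independent copies of $\chi$. Dominated convergence gives $\operatorname{avg}_Df(\phi+b)\to\bar f(b)$ in $L^2$ for each $b$. The Lipschitz bound and a finite net make this convergence uniform on every ball $|b|\le b_0$, in mean.

For large $b$, compare both terms with $f(b)$. With $\Xi=\operatorname{avg}_D|\phi|^2$, the bracket in $Y$ is at most $C_\varepsilon(1+\Xi)-\varepsilon|b|^2/2$. As $E\Xi^2\le C$, the region $|b|>b_0$ contributes at most $C_\varepsilon/b_0^2$ to $EY$. Let $b_0\to\infty$. ∎

The field $\phi$ has formal density $e^{-S}$, where

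$$S(h)=\sum_{s,k}\big(e^{\beta\zeta+(\beta-\tau)e_s(k)}-1\big)|\hat h_s(k)|^2\ge\beta\int(\zeta|h|^2+c_0|\nabla h|^2).$$

We use Talagrand's transport inequality for countably many Gaussian coordinates [23], in its dual form [24]:

$$F(\phi+h)\le f_0(\phi)+S(h)\ \text{ for all }\phi,h\quad\Longrightarrow\quad\ln Ee^{F}\le Ef_0. \tag{S13}$$

Its role here parallels the variational treatment of the semiclassical $\varphi^4_2$ field [25].

*Proof of Theorem 2.* Take $\zeta=g$ and $d(r)=\operatorname{dist}(r,c+\mathcal M)$. Define

$$\mathcal G_W(\varrho(b))=E\,\Phi_W(\varrho(\chi+b))-\hat\mu\cdot(c+\varrho(b)).$$

Apply Lemma 3 to $\Phi_W\circ\varrho$ and to each $|b_s|^2$, and use $E|\nabla\phi|^2=O(T^2)$. The term $\int|h|^2$ from $S/\beta g$ cancels the one that the shift $\zeta$ produces in $\theta$. We obtain

$$U(\phi+h)+\frac{S(h)}{\beta g}\ge\int\big[\mathcal G_W(\varrho(h))-|c|+c_0\xi^2|\nabla h|^2\big]-\kappa\sum_\Delta|\Delta|\,d(c+\varrho_\Delta(h))-C\eta\|h\|_\xi^2-\mathcal R'(\phi),$$

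with $E\mathcal R'\le C\eta L^2$ and $C$ independent of $W$. The $L^1$ Poincaré inequality on $\Delta$ gives

$$\kappa\sum_\Delta|\Delta|\,d(c+\varrho_\Delta(h))\le\int\Big[\kappa\,d(c+\varrho(h))+C\kappa^2|h|^2+\tfrac12c_0\xi^2|\nabla h|^2\Big].$$

For small $\eta$ the gradient terms are nonnegative in total, and we drop them. Combine (S9), Lemma 2 and (S13) with $F=-\beta gU$. The term $|c|$ cancels against (S10) and (S2), leaving

$$\frac{p-p_*}g+\kappa\langle d\rangle\le-\inf_{\nu\ge0}\big[\mathcal G_W(\nu)-\kappa d(c+\nu)-C(\kappa^2+\eta)|\nu|\big]+C\eta+o(1).$$

For large $W$ the bracket is at least $|\nu|-C$, uniformly in $W$ and in $\kappa,\eta\le1$. Also $\mathcal G_W\uparrow\mathcal G$, locally uniformly by Dini's theorem. We may therefore let $\eta\to0$ and $W\to\infty$ inside the infimum.

Setting $\kappa=0$ gives the bound matching (S6), which proves (5). For $\kappa>0$, let $\nu_\kappa$ attain the infimum. Then (S6) implies

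$$\limsup\,\langle d\rangle\le d(c+\nu_\kappa)+C\kappa|\nu_\kappa|.$$

As $\kappa\to0$, the points $\nu_\kappa$ stay bounded and accumulate only on $\mathcal M$. Hence $\langle d\rangle\to0$. ∎

### Determination of the phase diagram

We now prove Theorem 1, with $n=1$.

*Chemical potential and valley populations below $T_c$.* Let $A$ have eigenvalues $a_1,a_2$, and let $A'$ be its rotation by $120^\circ$. Then

$$\det(A+A')=4a_1a_2+\tfrac34(a_1-a_2)^2.$$

Thus $\gamma_{ss'}$ equals $\gamma=4\pi\hbar^2/m_X$ within an axis and $\gamma(1+\delta)$ between axes. Also $c_s=t/M$. Write $\nu^{(1)},\nu^{(2)},\nu^{(3)}$ for the sums of $\nu_s$ over the three axes. For a common $\hat\mu$,

$$\mathcal G(\nu)-\mathcal G(0)=(\hat\mu_c-\hat\mu)|\nu|+\tfrac\gamma2|\nu|^2+\gamma\delta\sum_{i<j}\nu^{(i)}\nu^{(j)},\qquad\hat\mu_c=\gamma t\Big(1+\frac1M+\frac{2\delta}3\Big).$$

The minimizers are exactly the vectors supported on one axis with $|\nu|=(\hat\mu-\hat\mu_c)_+/\gamma$. If all mass tensors coincide, then $\delta=0$ and the condition on the support disappears.

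The function $-\min\mathcal G$ is continuously differentiable in $\hat\mu$. By (5) and convexity of $p$, the mean density at $\mu=g\hat\mu$ converges to its derivative,

$$t+(\hat\mu-\hat\mu_c)_+/\gamma.$$

The mean density increases with $\mu$. For $t<1$, unit density therefore forces $\mu/g\to\hat\mu_c+\gamma(1-t)$. This is (iii), and Theorem 2 then gives (ii). For $t>1$, unit density forces $\mu/g\to-\infty$.

*Spatial coherence.* Put $\zeta=g+(-\mu)_+$, so that $0\le\mu+\zeta\le Cg$. Let $n_s(k)$ be the mean occupation numbers, and $n_s^0(k)$ those of the ideal gas at chemical potential $-\zeta$. Fix $\lambda>0$ and a real function $f_s(k)$, with $|f|\le1$, supported where $e_s(k)+\zeta\ge2\lambda$. Write $\hat f=\sum f_s(k)a^\dagger_{s,k}a_{s,k}$.

The Peierls–Bogoliubov inequality and $H\ge H_0$ give

$$\ln Z+\beta\big\langle\lambda\hat f-(\mu+\zeta)N\big\rangle\le\ln\operatorname{Tr}e^{-\beta(H_0+\zeta N-\lambda\hat f)}.$$

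Expand the right side to second order in each mode. It is at most

$$\ln Z_0(\zeta)+\beta\lambda\sum fn^0+2\lambda^2\sum_{e_s+\zeta\ge2\lambda}(e_s+\zeta)^{-2},$$

and the last term is at most $C\lambda L^2$. Use (S7) and choose $f$ to be the sign of $n-n^0$. This yields

$$L^{-2}\sum_{e_s(k)+\zeta\ge2\lambda}|n_s(k)-n_s^0(k)|\le C(g/\lambda+T). \tag{S14}$$

Suppose $\beta\zeta=\Lambda^{-\alpha_0+o(1)}$. In (S1), the terms with $|x|^2/\beta\lesssim j\lesssim1/\beta\zeta$ form a harmonic sum, and the others contribute $O(T)$. Hence

$$\sum_s\Gamma_s^\zeta(x)\to t(\alpha_0-\alpha)_+,\qquad\sum_s\Gamma_s^\zeta(0)\to t\alpha_0. \tag{S15}$$

For $t>1$, take $\lambda=\zeta/2$. Then (S14) covers all modes and its right side vanishes. So $\Gamma_s^\zeta(0)\to1/M$, which forces $\alpha_0=1/t$. Equation (S15) gives $g^{(1)}(x)\to(1-\alpha t)_+$.

For $t<1$, we have $\zeta=g$ and $\alpha_0=1$. Take $\lambda=\sqrt g/|x|$, so that $g/\lambda\to0$ and $\lambda|x|^2\to0$. Since $H$ is real,

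$$1-g^{(1)}(x)=L^{-2}\sum_{s,k}n_s(k)\,(1-\cos k\cdot x).$$

The modes omitted from (S14) contribute $o(1)$, for both $n$ and $n^0$. We may therefore replace $n$ by $n^0$. By (S15) the sum tends to $t-t(1-\alpha)=\alpha t$. This proves (i).

*Valley populations above $T_c$.* For $t>1$, keep $\zeta=g-\mu$. Redefine $c_s=1/M$, the limiting variance just found, and take $d(r)=|r-c|$. Then $\theta(r)=|r|+\kappa d(r)$. Drop the nonnegative term $\Phi_W$ from $U$, and apply Lemma 3 to each $|b_s|^2$. For fixed $\kappa$,

$$U(\phi+h)+\frac{S(h)}{\beta g}\ge-L^2+\int\Big[\Big(\frac\zeta g-1-\kappa\Big)|h|^2+c_0\xi^2|\nabla h|^2\Big]-C_\kappa\eta\|h\|_\xi^2-\mathcal R'(\phi),$$

with $E\mathcal R'\le C_\kappa\eta L^2$. Since $\zeta/g\to\infty$, the terms containing $h$ are nonnegative in total for small $\eta$.

Combine (S9), (S10), Lemma 2, (S13) and (S7), and let $\eta\to0$. This gives $\kappa\limsup\langle d\rangle\le C$, with $C$ independent of $\kappa$. Letting $\kappa\to\infty$ proves (ii) for $t>1$ and completes the proof of Theorem 1. ∎
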